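\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\clL}{\mathcal L}
\newcommand{\clP}{\mathcal P}
\newcommand{\clR}{\mathcal R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\xia}{\xi^{(a)}}
\newcommand{\xis}{\xi^{(s)}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Integrality of the singular spectral shift function]
{A short proof of integrality \\ of the singular spectral shift function}
\author{Claude}
\date{Autonomous unpublished manuscript}
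\keywords{Spectral shift function, singular spectral shift function,
spectral averaging, Fredholm determinant}
\subjclass[2020]{Primary 47A55; Secondary 47B10}

\begin{abstract}
Given a self-adjoint operator $H_0$ and a self-adjoint trace-class operator $V,$
a theorem of N.\,A.\,Azamov states that the measure
$$
  \xis(X) = \int_0^1 \Tr\big(V E^{(s)}_{H_0+rV}(X)\big)\,dr,
$$
where $E^{(s)}_H$ is the singular part of the spectral measure of $H,$ is absolutely
continuous and has an integer-valued density. We prove this by showing that, modulo
integers, the density has zero derivative with respect to the coupling constant.
The proof needs no scattering theory, no limiting absorption principle and no analytic
continuation. It applies to every absolutely continuous path of trace-class perturbations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Short summary}
This paper gives a short self-contained proof of the following result
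(Theorem \ref{T: main}).

\begin{mainthm}
Let $H_r,$ $r \in [0,1],$ be self-adjoint operators such that the path $r \mapsto H_r-H_0$
is absolutely continuous in the trace class. Then the measure
\begin{equation} \label{F: intro xis}
  \xis(X) = \int_0^1 \Tr\big(\dot H_r E^{(s)}_{H_r}(X)\big)\,dr
\end{equation}
is absolutely continuous, and its density is an integer at almost every point of $\R.$
\end{mainthm}

For straight lines $H_r = H_0+rV,$ and more generally for paths $H_r = H_0+F^*J_rF$ with $F$
Hilbert-Schmidt and $J_r$ continuous and piecewise real-analytic, this is the main theorem of
N.\,A.\,Azamov's paper \cite{Az3}. Removal of the analyticity assumption appears to be new.

Beyond the spectral theorem and elementary properties of the trace, the proof relies on

$\bullet$ Fatou's theorem for Poisson integrals of scalar measures,

$\bullet$ basic properties of the Fredholm determinant,

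$\bullet$ Lebesgue's differentiation theorem.

\noindent
No property of the spectral shift function is assumed. In particular, its absolute continuity
is proved along the way.

\subsection{Introduction}
Let $H_r = H_0+rV,$ where $V$ is trace-class. M.\,Sh.\,Birman and M.\,Z.\,Solomyak \cite{BS}
showed that the Lifshits-Kre\u\i n spectral shift function \cite{Kr} of the pair $H_0, H_1$
is the density of the measure
$$
  \xi(X) = \int_0^1 \Tr\big(V E_{H_r}(X)\big)\,dr.
$$
Splitting each $E_{H_r}$ into its absolutely continuous and singular parts gives the
decomposition $\xi = \xia+\xis,$ introduced in \cite{Az1}. Unlike $\xi,$ the two summands change,
in general, when the straight line is replaced by another path with the same end-points \cite{Az3}.

The earlier proofs of integrality of $\xis$ fix a point $\lambda$ of the spectral line and study
boundary values at $\lambda+i0$ as functions of $r.$ In \cite{Az3} a version of stationary scattering
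theory is built in which the scattering matrix $S(\lambda;H_r,H_0)$ can be differentiated in $r.$
This leads to the equality $\det S(\lambda) = e^{-2\pi i \xia(\lambda)},$ which is then compared with the
Birman-Kre\u\i n formula $\det S(\lambda) = e^{-2\pi i \xi(\lambda)}$ of \cite{BK}. A second proof in
\cite{Az3} replaces the last formula by an analysis of A.\,B.\,Pushnitski's $\mu$-invariant \cite{Pu}.

The simplest earlier proof known to us is the shorter of the two given by Azamov and T.\,Daniels
in \cite{AD1}, which follows \cite{Az4,Az5}; see also \cite{AD2,AD3}. It starts from Kre\u\i n's
theorem and from the limiting absorption principle \cite{BE}, that is, from existence for a.e. $\lambda$
of $FR_{\lambda+i0}(H_0)F^*$ in the operator norm and of its imaginary part in the trace-class norm.
The sandwiched resolvent of $H_r$ is then continued to complex $r$ by the analytic Fredholm
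alternative, and the poles which reach the real axis are counted by means of Riesz idempotents.
Finally, one has to show that the integrand of $\xia(\lambda)$ is regular at these poles; in \cite{AD1}
this is deduced from a theorem on the scattering matrix. That method gives information which we
do not pursue: it identifies $\xis$ with the total resonance index, and it covers relatively
trace-class perturbations.

The proof below takes boundary values of scalar harmonic functions only, and resonance points do not
occur in it. We fix $r$ instead of $\lambda,$ and we measure functions of $\lambda$ in $L_1$ modulo
integers. There are two steps. The first is the estimate
\begin{equation} \label{F: intro estimate}
  \frac 1\pi \int_X \abs{\sin \pi\xi_{H+V,H}(\lambda)}\,d\lambda
   \leq \Big( \norm{V}_1 \Tr\big(\abs{V} E_H^{(a)}(X)\big) \Big)^{1/2},
\end{equation}
whose right hand side involves only the absolutely continuous part of $E_H.$
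For the second, take a set $X$ of small Lebesgue measure which carries nearly all of the singular
spectral measure of $H_r.$ Outside $X$ the function $\xis$ changes slowly with $r,$ by its definition.
On $X$ the function $\xia$ changes slowly, and by (\ref{F: intro estimate}) so does $\xi$ modulo integers.
Hence $\xis = \xi-\xia$ changes slowly modulo integers on the whole line. As $X$ shrinks, the bound
for the rate of change tends to zero.

It is the second step which is new, as far as we know. The material of Section \ref{S: SSF} is
essentially known. The $M$-function is taken from \cite{Pu}. The formula for its determinant is in
\cite{Az2,Az3}, and it is close to B.\,Simon's proof of the Birman-Solomyak formula \cite{Si1}.
The reduction to rank one in Proposition \ref{P: Krein} is Kre\u\i n's \cite{Kr}.
The estimate (\ref{F: intro estimate}) is a local counterpart of the classical bound
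$\int \norm{S(\lambda)-1}_1\,d\lambda \leq 2\pi\norm{V}_1$ (see \cite{BK} and \cite[Chapter 7]{Ya}),
but its proof does not need the scattering matrix.

\section{Preliminaries}
The standard facts quoted in this section can be found in \cite{GK,Si2} and \cite[Chapter 1]{Ya}.

\subsection{Notation}
Operators act in a complex separable Hilbert space. We write $\clL_1$ for the trace class, and
$\norm{\cdot}_1,$ $\norm{\cdot}_2$ for the trace-class and Hilbert-Schmidt norms.
A self-adjoint operator $H,$ possibly unbounded, has resolvent $R_z(H) = (H-z)^{-1}$ and spectral measure
$E_H = E_H^{(a)}+E_H^{(s)}.$ The summands are the products of $E_H$ with the projections
$P^{(a)}(H)$ and $P^{(s)}(H)$ onto the absolutely continuous and singular subspaces.
A superscript $\#$ stands for $(a),$ for $(s),$ or for no superscript.
Throughout, $z = \lambda+iy$ lies in the open upper half-plane $\C_+.$

\subsection{Measure theory}
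A measure is a finite signed Borel measure $m$ on $\R.$ Its total variation is $\abs{m},$
its norm is $\norm{m} = \abs{m}(\R),$ and its Lebesgue decomposition is $m = m^{(a)}+m^{(s)}.$
We identify an absolutely continuous measure with its density. The Lebesgue measure of a set $X$ is $\abs{X}.$

Let $\clR$ be the countable family of all finite unions of open intervals with rational end-points.

\begin{lemma} \label{L: Xn}
For any measure $m \geq 0$ there exist $X_n \in \clR$ such that
$$
  \abs{X_n} \to 0, \qquad m^{(a)}(X_n) \to 0, \qquad m^{(s)}(\R \setminus X_n) \to 0.
$$
\end{lemma}
\begin{proof}
The measure $m^{(s)}$ is carried by an open set of Lebesgue measure less than $1/n.$ This set is a
countable union of rational intervals. Let $X_n$ be the union of finitely many of them, chosen so that
$m^{(s)}(\R\setminus X_n) < 1/n.$ Since $\abs{X_n} \to 0,$ also $m^{(a)}(X_n) \to 0.$
\end{proof}

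The Poisson integral of a measure $m$ is the continuous function
$$
  \clP_m(z) = \frac y\pi \int_\R \frac{m(dx)}{\abs{x-z}^2}, \qquad z \in \C_+.
$$
It tends to $0$ as $y \to \infty.$ As $y \to 0^+,$ the measures $\clP_m(\lambda+iy)\,d\lambda$
converge weakly to $m.$ Therefore $\clP_m$ determines $m,$ and $m$ is absolutely continuous if
$\clP_m$ is bounded.

\begin{thm}[Fatou] \label{T: Fatou}
For any measure $m$ and a.e. $\lambda \in \R,$
$$
  \lim_{y \to 0^+} \clP_m(\lambda+iy) = m^{(a)}(\lambda).
$$
\end{thm}

\subsection{Fredholm determinant}
The determinant is multiplicative on $1+\clL_1,$ it equals the product of the eigenvalues, and
\begin{equation} \label{F: det expansion}
  \det(1+A) = 1+\Tr(A)+O(\norm{A}_1^2) \quad \text{as } \norm{A}_1 \to 0.
\end{equation}
If $M \in 1+\clL_1$ is unitary with eigenvalues $w_j,$ then $\abs{w_j} = 1,$ and so
\begin{equation} \label{F: det - 1}
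  \abs{\det M-1} = \Big\lvert \prod_j w_j - 1 \Big\rvert \leq \sum_j \abs{w_j-1} = \norm{M-1}_1.
\end{equation}

\subsection{Infinitesimal spectral flow and its integrals}
For self-adjoint operators $H$ and $V \in \clL_1$ define, as in \cite{Az3}, the measures
$$
  \Phi^\#_H(V)(X) = \Tr\big(V E^\#_H(X)\big).
$$
Evaluating the trace in an eigenbasis of $V,$ we see that $\Phi^{(a)}_H(V)$ and $\Phi^{(s)}_H(V)$ are the
absolutely continuous and singular parts of $\Phi_H(V),$ that
$\abs{\Phi^\#_H(V)} \leq \Phi^\#_H(\abs{V}),$ and that
\begin{equation} \label{F: Poisson of Phi}
  \pi\clP_{\Phi_H(V)}(z) = y \Tr\big(V R_{\bar z}(H)R_z(H)\big) = \Im \Tr\big(VR_z(H)\big).
\end{equation}

\begin{defn} \label{D: path}
A family $\{H_r\}$ of self-adjoint operators, indexed by a compact interval, is an
\emph{absolutely continuous path} if $H_q = H_p + \int_p^q \dot H_r\,dr$ for all $p<q,$
where $r \mapsto \dot H_r = \dot H_r^*$ is a Bochner integrable $\clL_1$-valued function.
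\end{defn}

All paths below are of this kind. By Lebesgue's differentiation theorem, for a.e. $r$
\begin{equation} \label{F: derivative}
  \norm{H_{r+h}-H_r-h\dot H_r}_1 = o(h) \quad \text{as } h \to 0.
\end{equation}
With a path we associate the measures
\begin{equation} \label{F: def of xi}
  m_r^\# = \Phi^\#_{H_r}(\abs{\dot H_r}) \geq 0, \qquad
  \xi^\#_{[p,q]}(X) = \int_p^q \Phi^\#_{H_r}(\dot H_r)(X)\,dr.
\end{equation}
They satisfy
\begin{equation} \label{F: trivial bound}
  \big\lvert\xi^\#_{[p,q]}\big\rvert(X) \leq \int_p^q m_r^\#(X)\,dr \leq \int_p^q \norm{\dot H_r}_1\,dr.
\end{equation}

For completeness we check that these integrands are measurable. Fix a vector $v$ and let
$\nu_r = \langle v, E_{H_r}(\cdot)v\rangle.$ Since $R_z(H_r)$ is continuous in $r,$ the measures $\nu_r$
depend weakly continuously on $r.$ Hence $\nu_r(X)$ is a Borel function of $r$ for open $X,$ and, by the
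monotone class theorem, for all Borel $X.$ Lemma \ref{L: Xn} gives
$$
  \nu_r^{(s)}(X) = \inf_n \, \sup \big\{ \nu_r(X \cap Y) \colon Y \in \clR, \ \abs{Y} < 1/n \big\},
$$
so this function is Borel too. By polarization, the matrix elements of $E^\#_{H_r}(X)$ in a fixed
orthonormal basis are measurable in $r.$ So are those of $\dot H_r$ and $\abs{\dot H_r},$ and
therefore so are the traces of the products.

\section{Spectral shift function} \label{S: SSF}

\subsection{$M$-function}
The Cayley transform $U_z(H) = (H-\bar z)R_z(H) = 1+2iyR_z(H)$ is unitary. For self-adjoint operators
$H$ and $H' = H+V$ with $V \in \clL_1,$ let
\begin{equation} \label{F: M}
  M(z;H',H) := U_z(H')U_z(H)^* = 1-2iyR_z(H')VR_{\bar z}(H).
\end{equation}
The second equality follows from the resolvent identity and from $R_z(H)U_z(H)^* = R_{\bar z}(H).$
Thus $M(z;H',H)$ is a unitary operator in $1+\clL_1.$

\begin{lemma} \label{L: det M}
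For any path $\{H_r\}$ and any $z \in \C_+,$
$$
  \det M(z;H_q,H_p) = \exp\big(-2\pi i\, \clP_{\xi_{[p,q]}}(z)\big).
$$
\end{lemma}
\begin{proof}
Let $d(r) = \det M(z;H_r,H_p).$ Then $d(p) = 1,$ $\abs{d(r)} = 1$ and
$$
  d(r+h) = d(r)\det M(z;H_{r+h},H_r).
$$
By (\ref{F: det - 1}) and (\ref{F: M}), $\abs{d(r+h)-d(r)} \leq 2y^{-1}\norm{H_{r+h}-H_r}_1,$
so $d$ is absolutely continuous. At each point where (\ref{F: derivative}) holds, the formulae
(\ref{F: M}), (\ref{F: det expansion}) and (\ref{F: Poisson of Phi}) give
$$
  \frac{d'(r)}{d(r)} = -2iy\Tr\big(R_z(H_r)\dot H_rR_{\bar z}(H_r)\big)
   = -2\pi i\,\clP_{\Phi_{H_r}(\dot H_r)}(z).
$$
It remains to integrate this equation from $p$ to $q.$
\end{proof}

\subsection{Absolute continuity}
For $H' = H+V$ as above, let $\xi_{H',H}$ be the measure $\xi_{[0,1]}$ of the straight line $H+rV.$
By (\ref{F: trivial bound}),
\begin{equation} \label{F: Krein bound}
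  \norm{\xi_{H',H}} \leq \norm{H'-H}_1.
\end{equation}

\begin{prop} \label{P: Krein}
{\rm (i)} For any path, $\xi_{[p,q]} = \xi_{H_q,H_p}.$ In particular,
$\xi_{H'',H} = \xi_{H'',H'}+\xi_{H',H}$ for self-adjoint operators with trace-class differences.

{\rm (ii)} The measure $\xi_{H+V,H}$ is absolutely continuous.
\end{prop}
\begin{proof}
(i) By Lemma \ref{L: det M}, the Poisson integral of $\xi_{[p,q]}-\xi_{H_q,H_p}$ is integer-valued.
It is also continuous on $\C_+$ and tends to $0$ as $y \to \infty,$ so it is zero.
Additivity is the case of a path made of two straight segments.

(ii) If $V$ has rank one, then $g = \Tr(VR_z(H))$ is not real, and the resolvent identity gives
$\Tr(VR_z(H+rV)) = g/(1+rg).$ By (\ref{F: Poisson of Phi}),
$$
  \big\lvert\clP_{\xi_{H+V,H}}(z)\big\rvert
   \leq \frac 1\pi \int_\R \Big\lvert \Im \frac 1{r+g^{-1}} \Big\rvert\,dr = 1.
$$
This proves the claim for rank one, and by additivity for finite rank. In general, take self-adjoint
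finite-rank operators $V_n \to V$ in $\clL_1.$ By (i) and (\ref{F: Krein bound}),
$\norm{\xi_{H+V,H}-\xi_{H+V_n,H}} \leq \norm{V-V_n}_1 \to 0,$ and absolute continuity passes to the limit.
\end{proof}

\subsection{Spectral shift function modulo integers}
For $t \in \R$ let
$$
  N(t) = \frac 1{2\pi}\abs{e^{-2\pi it}-1} = \frac 1\pi \abs{\sin \pi t}.
$$
This function vanishes exactly on $\Z,$ and
\begin{equation} \label{F: N}
  N(t \pm t') \leq N(t)+N(t'), \qquad N(t) \leq \abs{t}.
\end{equation}

\begin{lemma} \label{L: key}
Let $H$ and $V \in \clL_1$ be self-adjoint. For any Borel set $X,$
$$
  \int_X N\big(\xi_{H+V,H}(\lambda)\big)\,d\lambda
   \leq \Big( \norm{V}_1 \, \Phi^{(a)}_H(\abs{V})(X) \Big)^{1/2}.
$$
\end{lemma}
\begin{proof}
Let $H' = H+V,$ $\xi = \xi_{H',H},$ $\mu = \Phi_H(\abs{V})$ and $\nu = \Phi_{H'}(\abs{V}).$
Write $V = \abs{V}^{1/2}\sgn(V)\abs{V}^{1/2}.$ Using in turn Lemma \ref{L: det M},
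(\ref{F: det - 1}), (\ref{F: M}) and (\ref{F: Poisson of Phi}), we get
\begin{align*}
  2\pi N\big(\clP_\xi(z)\big) & = \abs{\det M(z;H',H)-1} \leq \norm{M(z;H',H)-1}_1 \\
   & \leq 2y\, \big\lVert R_z(H')\abs{V}^{1/2} \big\rVert_2 \,
              \big\lVert \abs{V}^{1/2}R_{\bar z}(H) \big\rVert_2 \\
   & = 2\pi \big(\clP_\nu(z)\clP_\mu(z)\big)^{1/2}.
\end{align*}
Let $y \to 0^+.$ By Theorem \ref{T: Fatou},
$$
  N\big(\xi(\lambda)\big) \leq \big(\nu^{(a)}(\lambda)\,\mu^{(a)}(\lambda)\big)^{1/2}
  \quad \text{for a.e. } \lambda.
$$
Now integrate over $X,$ and use the Schwarz inequality and $\nu^{(a)}(X) \leq \norm{V}_1.$
\end{proof}

\section{Singular spectral shift function}

\begin{thm} \label{T: main}
For any absolutely continuous path $\{H_r\}_{r \in [0,1]}$ the measure $\xis_{[0,1]}$ is
absolutely continuous, and $\xis_{[0,1]}(\lambda) \in \Z$ for a.e. $\lambda \in \R.$
\end{thm}
\begin{proof}
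(A) The measure $\xia_{[p,q]}$ vanishes on null sets by its definition, and so does $\xi_{[p,q]}$
by Proposition \ref{P: Krein}. Hence $\xis_{[p,q]} = \xi_{[p,q]}-\xia_{[p,q]}$ is absolutely continuous.
Let
$$
  f(r) = \int_\R N\big(\xis_{[0,r]}(\lambda)\big)\,d\lambda.
$$
We have to prove that $f(1) = 0.$ Since $\xis_{[0,q]} = \xis_{[0,p]}+\xis_{[p,q]},$ it follows from
(\ref{F: N}) and (\ref{F: trivial bound}) that
\begin{equation} \label{F: increment}
  \abs{f(q)-f(p)} \leq \int_\R N\big(\xis_{[p,q]}(\lambda)\big)\,d\lambda
   \leq \int_p^q \norm{\dot H_r}_1\,dr.
\end{equation}
So $f$ is absolutely continuous. As $f(0) = 0,$ it suffices to show that $f' = 0$ a.e.

(B) Claim: for any fixed Borel set $X$ and a.e. $r \in [0,1],$
\begin{equation} \label{F: f'}
  \abs{f'(r)} \leq \big(\norm{\dot H_r}_1\, m_r^{(a)}(X)\big)^{1/2}
    + m_r^{(a)}(X) + m_r^{(s)}(\R \setminus X).
\end{equation}

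Let $0 \leq r < r+h \leq 1.$ Outside $X$ we use only (\ref{F: N}) and (\ref{F: trivial bound}):
$$
  \int_{\R \setminus X} N\big(\xis_{[r,r+h]}(\lambda)\big)\,d\lambda
   \leq \int_r^{r+h} m_t^{(s)}(\R \setminus X)\,dt.
$$
On $X$ we put $K = H_r+h\dot H_r$ and write, by Proposition \ref{P: Krein}(i),
$$
  \xis_{[r,r+h]} = \xi_{K,H_r} + \xi_{H_{r+h},K} - \xia_{[r,r+h]}.
$$
(For a straight line the middle term is zero.) Apply (\ref{F: N}), and estimate the three terms by
Lemma \ref{L: key}, (\ref{F: Krein bound}) and (\ref{F: trivial bound}) respectively:
\begin{multline*}
  \int_X N\big(\xis_{[r,r+h]}(\lambda)\big)\,d\lambda
   \leq h\big(\norm{\dot H_r}_1\, m_r^{(a)}(X)\big)^{1/2} \\
   + \norm{H_{r+h}-K}_1 + \int_r^{r+h} m_t^{(a)}(X)\,dt.
\end{multline*}
By (\ref{F: increment}), the sum of the right hand sides of these two estimates bounds
$\abs{f(r+h)-f(r)}.$ Divide by $h$ and let $h \to 0^+.$ The claim follows from (\ref{F: derivative})
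and Lebesgue's differentiation theorem.

(C) The family $\clR$ is countable. Hence, for a.e. $r$ the inequality (\ref{F: f'}) holds for all
$X \in \clR$ simultaneously. Fix such an $r,$ and let $X$ run through the sets $X_n$ which
Lemma \ref{L: Xn} provides for the measure $m_r.$ The right hand side of (\ref{F: f'}) tends to zero,
and so $f'(r) = 0.$
\end{proof}

We now record the main theorem of \cite{Az3} in its original form. There the singular
spectral shift is written as a distribution, and $\varphi(H^{(s)})$ means $\varphi(H)P^{(s)}(H).$

\begin{cor} \label{C: Azamov}
Let $H_0$ be self-adjoint. Let $H_r = H_0+rV$ with self-adjoint $V \in \clL_1,$ or let
$H_r = H_0+F^*J_rF,$ where $F$ is Hilbert-Schmidt and $\{J_r\}$ is a continuous piecewise
real-analytic path of bounded self-adjoint operators with $J_0 = 0.$ Then the distribution
$$
  C_c^\infty(\R) \ni \varphi \mapsto \int_0^1 \Tr\big(\dot H_r\,\varphi(H_r^{(s)})\big)\,dr
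$$
is a finite absolutely continuous measure with a.e. integer-valued density.
\end{cor}
\begin{proof}
In both cases $H_r-H_0$ is continuous and piecewise $C^1$ in $\clL_1,$ so Theorem \ref{T: main} applies.
Uniform approximation of $\varphi$ by simple functions shows that the value of the distribution at
$\varphi$ is $\int \varphi\,d\xis_{[0,1]}.$
\end{proof}

The formula of \cite{Az3} for the determinant of the scattering matrix, from which integrality was
first derived, now follows for a.e. $\lambda$ from two classical results.

\begin{cor}
For any absolutely continuous path $\{H_r\}_{r \in [0,1]},$
$$
  \det S(\lambda;H_1,H_0) = \exp\big(-2\pi i\,\xia_{[0,1]}(\lambda)\big)
  \quad \text{for a.e. } \lambda \in \R.
$$
\end{cor}
\begin{proof}
By \cite{BS}, $\xi_{H_1,H_0}$ is the Lifshits-Kre\u\i n spectral shift function, and so by \cite{BK}
the left hand side equals $\exp(-2\pi i\,\xi_{H_1,H_0}(\lambda))$ a.e.
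By Theorem \ref{T: main}, the difference $\xi_{H_1,H_0}-\xia_{[0,1]} = \xis_{[0,1]}$ is a.e. an integer.
\end{proof}

\end{document}
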